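\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ae}{A^{(2)}_{2n}}
\newcommand{\Ao}{A^{(2)}_{2n-1}}
\newcommand{\Aod}{A^{(2)\dagger}_{2n-1}}
\newcommand{\Cn}{C^{(1)}_n}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Uqp}{U'_q(\g)}
\newcommand{\Uqb}{U_q(\gb)}
\newcommand{\Rc}{\check{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\Ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\et}[1]{\tilde{e}_{#1}}
\newcommand{\ft}[1]{\tilde{f}_{#1}}

\begin{document}

\title{$q$-Wedge Modules of Classical Type\\ through Their Classical Limits}
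\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jing, Misra and Okado on the
decomposition of the $q$-wedge modules of types $B_n$, $C_n$ and $D_n$.
When the affine generators are kept, the limit of a $q$-wedge module at
$q=1$ is a nonzero quotient of an irreducible module, and this determines
its character. We also recover the crystal bases, and show that each
monomial $q$-wedge reduces at $q=0$ to the Kashiwara--Nakashima column with
the same letters, or to zero if there is no such column.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $\V$ be the vector representation of an orthogonal or symplectic Lie
algebra $\gb$ of rank $n$. The exterior power $\Ext{k}\V$ may split under
$\gb$, but it is always irreducible under the larger algebra $\fsl(\V)$.
This elementary fact controls the quantization of $\Ext{k}\V$.

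Jing, Misra and Okado \cite{JMO} defined $q$-wedge modules
\[
V^k=V^{\ot k}\Big/\sum_{i=1}^{k-1}V^{\ot(i-1)}\ot W\ot V^{\ot(k-i-1)}
\qquad(1\le k\le n),
\]
where $W$ is the image of an $R$-matrix of type $\Ae$, $\Ao$ (with two
labelings of the Dynkin diagram) or $\Cn$. Their main theorem, Theorem
\ref{th:main} below, decomposes $V^k$ over $\Uqb$. Their proof finds the
spectral decomposition of the $R$-matrix, extracts a full list of
relations, straightens monomials, exhibits a highest weight vector for each
summand and compares dimensions. For $\Cn$ a further calculation removes
the unwanted highest weight vectors. The comparison also needs the
remaining ones to be nonzero in the quotient, a point left implicit there.

For the twisted types, $V^k$ is a braided exterior power in the sense of
Berenstein and Zwicknagl \cite{BZ}. They show by specialization that such
powers are at most as large as the classical ones, and the flat cases are
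classified in \cite{Z}. In the symplectic case Bodish and Tubbenhauer
\cite{BT} prove flatness by the diamond lemma, which calls for resolving
fifteen families of ambiguities, and describe the decomposition by a Howe
duality. See \cite{BW,BER} for the orthogonal algebras and \cite{T} for a
recent exposition. Kwon \cite{Kw} realizes the fundamental modules of the
quantum affine algebras differently, by a $q$-Clifford algebra, and
Kashiwara \cite{K2} constructs their crystal bases in all types from
extremal weight modules.

Our proof consists of three observations.
\begin{enumerate}
\item[(1)] At $q=1$ the Chevalley generators, \emph{including $e_0$ and
$f_0$}, generate $\la=\fsl(\V)$ for the twisted types and
$\la=\mathfrak{sp}(\V)$ for $\Cn$.
\item[(2)] The limit of $V^k$ is a quotient of an irreducible
$\la$-module, namely $\Ext{k}\V$ or its primitive part.
\item[(3)] $V^k\ne0$, because $v_1\wedge\cdots\wedge v_k$ is subject only
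to relations of type $A$.
\end{enumerate}
Hence the limit is the whole irreducible module. We need no spectral
decomposition, no straightening, no diamond lemma and no formulas for the
other highest weight vectors. The complicated block of the $R$-matrix, that
of weight zero, is never written down. Apart from the data defining $V^k$,
the inputs are the textbook facts in Section \ref{sec:facts}. As in
\cite{JMO}, $q$ is an indeterminate; we do not address the integral forms
treated in \cite{BT}.

The ingredients have precedents. Observation (1) is the evaluation
homomorphism of a twisted loop algebra. Delius, Gould and Zhang \cite{DGZ}
started from it to quantize those $\fsl(\V)$-modules which stay irreducible
under $\gb$. Studying modules of quantum affine algebras through their
classical limits is a well-known method, see \cite{CP}, and (3) uses the
usual $q$-antisymmetrizer. What we add is that irreducibility in the limit
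turns the easy upper bound into an equality, even when $\Ext{k}\V$ has many
$\gb$-components. In Section \ref{sec:crystal} the calculation behind (3)
also gives the crystal base theorem of \cite{JMO}.

\section{Preliminaries}

We recall the definition of $V^k$ and list the standard results to be used.

\subsection{The algebras and their vector representations}

Let $\eps_1,\dots,\eps_n$ be orthonormal and put
$\alpha_i=\eps_i-\eps_{i+1}$ for $1\le i<n$. The four affine algebras $\g$
are given by the table below, in which $\alpha_0$ is written modulo the null
root. We assume $n\ge3$ for $\Ao$ and $\Aod$, and $n\ge2$ otherwise. The
first three types are called \emph{twisted}.
\[
\begin{array}{c|cccc}
\g&\Ae&\Ao&\Aod&\Cn\\ \hline
\gb&B_n&C_n&D_n&C_n\\
\alpha_0&-2\eps_1&-\eps_1-\eps_2&-2\eps_1&-2\eps_1\\
\alpha_n&\eps_n&2\eps_n&\eps_{n-1}+\eps_n&2\eps_n\\
e_0&E_{-1,1}&E_{-1,2}+E_{-2,1}&E_{-1,1}&E_{-1,1}\\
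e_n&[2]_nE_{n,0}+E_{0,-n}&E_{n,-n}&E_{n-1,-n}+E_{n,-n+1}&E_{n,-n}\\
\xi&-q^{2n+1}&-q^{2n}&-q^{2n}&q^{2n+2}
\end{array}
\]
The ground field is $K=\Q(s)$, where $s=q^{1/2}$ for $\Ae$ and $s=q$
otherwise. In the first column $[2]_n=s+s^{-1}$. The quantum affine algebra
$\Uqp$ has generators $e_i,f_i,t_i^{\pm1}$ $(0\le i\le n)$, and those with
$i\neq0$ generate $\Uqb$. All modules are finite-dimensional sums of weight
spaces, with $t_i$ acting on weight $\mu$ by $q^{(\alpha_i|\mu)}$. The
coproduct is
\[
\Delta(e_i)=e_i\ot t_i^{-1}+1\ot e_i,\qquad
\Delta(f_i)=f_i\ot1+t_i\ot f_i,\qquad \Delta(t_i)=t_i\ot t_i .
\]

The vector representation $V$ has a basis $v_j$ indexed by
\[
J=\{1\prec\cdots\prec n\prec0\prec-n\prec\cdots\prec-1\},
\]
where the letter $0$ is present only for $\Ae$. For $j>0$ the weight of
$v_{\pm j}$ is $\pm\eps_j$, and $v_0$ has weight $0$. In terms of matrix
units, $e_i$ acts by $E_{i,i+1}+E_{-i-1,-i}$ for $1\le i<n$, and $e_0,e_n$
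act as in the table. Each $f_i$ acts by the transpose of $e_i$, except that
$f_n$ acts by $E_{0,n}+[2]_nE_{-n,0}$ for $\Ae$. For $z\in K^\times$,
replacing $e_0,f_0$ by $ze_0,z^{-1}f_0$ gives a module $V_z$.

\subsection{The $R$-matrix and the $q$-wedge product}

The $R$-matrix $\Rc(z)$ (\cite{Ji}, \cite[\S1.3]{JMO}) is polynomial in
$z$, and $\Rc(x/y)$ is a $\Uqp$-linear map $V_x\ot V_y\to V_y\ot V_x$. On
vectors of nonzero weight it is given by
\begin{align*}
\Rc(z)(v_i\ot v_i)&=(1-\xi z)(1-q^2z)\,v_i\ot v_i &&(i\ne0),\\
\Rc(z)(v_i\ot v_j)&=(1-\xi z)\bigl(q(1-z)\,v_j\ot v_i
 +(1-q^2)z^{\theta}\,v_i\ot v_j\bigr)&&(i\ne\pm j),
\end{align*}
where $\theta=1$ if $i\prec j$ and $\theta=0$ otherwise. Put
$W=\operatorname{Im}\Rc(q^2)$. Setting $z=q^2$ gives the only two
properties of $W$ that we use.
\begin{enumerate}
\item[(W1)] $W$ is a $\Uqp$-submodule of $V_z\ot V_{q^2z}$ for every
$z\in K^\times$.
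\item[(W2)] The weight spaces of $W$ of nonzero weight are the lines
spanned by $v_i\ot v_i$ $(i\ne0)$ and by $v_i\ot v_j+q\,v_j\ot v_i$
$(i\succ j,\ i\ne-j)$.
\end{enumerate}

Fix $1\le k\le n$. We regard $V^{\ot k}$ as the $\Uqp$-module
$V_{z_1}\ot\cdots\ot V_{z_k}$ with $z_j=(-q)^{2j-k-1}$.\footnote{The arXiv
version of \cite{JMO} has $z_j=(-q)^{2j-k}$. A common factor only rescales
$e_0$ and $f_0$, so it does not affect Theorem \ref{th:main}. The crystal
base requires our value, as the case $k=1$ already shows.} By (W1),
\[
N=\sum_{i=1}^{k-1}V^{\ot(i-1)}\ot W\ot V^{\ot(k-i-1)}
\]
is a submodule, and $V^k=V^{\ot k}/N$. For a word
$I=(i_1,\dots,i_k)\in J^k$ we write $u_I=v_{i_1}\ot\cdots\ot v_{i_k}$, and
$v_I=v_{i_1}\wedge\cdots\wedge v_{i_k}$ for its image in $V^k$.

\subsection{Classical facts}\label{sec:facts}

Put $\omega_k=\eps_1+\cdots+\eps_k$, $\omega_0=0$ and
$\overline\omega_n=\omega_n-2\eps_n$. Let $V(\lambda)$ and $\V(\lambda)$ be
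the irreducible modules of highest weight $\lambda$ over $\Uqb$ and $\gb$
respectively. They have the same character, and $\Uqb$-modules are
completely reducible \cite[Ch.~5]{Ja}. In particular a $\Uqb$-module is
determined by its character.

Let $\V=\bigoplus_{j\in J}\Q v_j$, and let
$\mathsf e_i,\mathsf f_i\in\fsl(\V)$ be the values at $s=1$ of the matrices
of $e_i,f_i$ on $V$. Those with $i\ne0$ are Chevalley generators of
$\gb=\mathfrak{so}(\V)$ or $\mathfrak{sp}(\V)$. In the symplectic case the
form is given by $\langle v_j,v_{-j}\rangle=-\langle v_{-j},v_j\rangle=(-1)^j$
for $j>0$. The following can be found in \cite[Lectures 15, 17, 19]{FH}.
\begin{enumerate}
\item[(C1)] $S^2\V$ and $\Ext{k}\V$ are irreducible under $\fsl(\V)$.
\item[(C2)] For $B_n$ and $D_n$ we have
$S^2\V\simeq\V(2\omega_1)\oplus\V(0)$ and $\Ext{k}\V\simeq\V(\omega_k)$,
except that $\Ext{n}\V\simeq\V(\omega_n)\oplus\V(\overline\omega_n)$ for
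$D_n$.
\item[(C3)] For $C_n$ we have $S^2\V\simeq\V(2\omega_1)$ and
$\Ext{k}\V\simeq\bigoplus_{0\le l\le k/2}\V(\omega_{k-2l})$. If $\Omega$
spans the invariants of $\Ext{2}\V$, then
$\Ext{k}\V/(\Omega\wedge\Ext{k-2}\V)\simeq\V(\omega_k)$.
\end{enumerate}

\section{$q$-wedge modules}

We first determine the limit of $W$ at $q=1$, and then that of $N$.

\subsection{The classical limit}

Let $\la\subset\fsl(\V)$ be the Lie algebra generated by
$\mathsf e_i,\mathsf f_i$ for $0\le i\le n$.

\begin{lemma}\label{lem:lie}
We have $\la=\fsl(\V)$ for the twisted types and $\la=\gb$ for $\Cn$.
\end{lemma}

\begin{proof}
For $\Cn$ the matrices $E_{-1,1}$ and $E_{1,-1}$ lie in $\gb$. Now let $\g$
be twisted. The invariant form identifies $\mathfrak{gl}(\V)$ with
$S^2\V\oplus\Ext{2}\V$, and $\gb$ with $\Ext{2}\V$ in the orthogonal case
and $S^2\V$ in the symplectic case. By (C2) and (C3), $\fsl(\V)/\gb$ is an
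irreducible $\gb$-module. So it suffices to see that
$\mathsf e_0\notin\gb$. For $B_n$ and $D_n$, its weight $-2\eps_1$ is not a
root. For $\Ao$ we have
$\langle\mathsf e_0v_1,v_2\rangle+\langle v_1,\mathsf e_0v_2\rangle=-2\ne0$.
\end{proof}

For a subspace $M\subset V^{\ot k}$, let $M^\cl\subset\V^{\ot k}$ consist of
the values at $s=1$ of those vectors of $M$ whose coordinates in the basis
$\{u_I\}$ are regular at $s=1$.

\begin{lemma}\label{lem:limit}
We have $\dim_\Q M^\cl=\dim_KM$. If $M$ is a $\Uqp$-submodule, then $M^\cl$
is an $\la$-submodule with the same character as $M$.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset K$ be the discrete valuation ring of functions
regular at $s=1$, and let $F=\bigoplus_I\mathcal Ou_I$. The module
$F/(M\cap F)$ is torsion free, hence free. So $M\cap F$ is a direct summand
of $F$ of rank $\dim M$, which proves the first assertion. Applied to each
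weight space of a submodule, it gives the equality of characters. Finally,
$e_i$ and $f_i$ preserve $F$. At $s=1$ every $t_i$ becomes $1$ and all the
$z_j$ become the same sign. Thus $e_i,f_i$ reduce, up to sign, to the usual
action of $\mathsf e_i,\mathsf f_i$ on $\V^{\ot k}$.
\end{proof}

\begin{proposition}\label{prop:W}
We have $W^\cl=S^2\V$ for the twisted types and
$W^\cl=S^2\V\oplus\Q\Omega$ for $\Cn$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lie}, (C1) and (C3), $\V^{\ot2}$ is a sum of pairwise
non-isomorphic irreducible $\la$-modules: $S^2\V\oplus\Ext{2}\V$ for the
twisted types, and $S^2\V\oplus\V(\omega_2)\oplus\Q\Omega$ for $\Cn$. By
Lemma \ref{lem:limit}, $W^\cl$ is the sum of some of these. By (W2) it
contains $v_1\ot v_1$ and has the weight $\eps_1+\eps_2$ only once. So it
contains the first summand and not the second.

It remains to show that $\Omega\in W^\cl$ for $\Cn$. By (W1) and (W2), $W$
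contains the $n+1$ vectors
\begin{align*}
-q^{-1}e_0(v_1\ot v_1)&=v_{-1}\ot v_1+v_1\ot v_{-1},\\
f_i(v_{-i-1}\ot v_i+q\,v_i\ot v_{-i-1})&=v_{-i}\ot v_i+O(q)\qquad(1\le i<n),\\
f_n(v_n\ot v_n)&=v_{-n}\ot v_n+O(q).
\end{align*}
They have weight zero, and they are independent because their values at
$q=0$ are. The zero weight space of $S^2\V$ has dimension $n$, so
$W^\cl\ne S^2\V$.
\end{proof}

\subsection{The decomposition}

Let $\ell(I)$ be the number of pairs $a<b$ with $i_a\succ i_b$.

\begin{lemma}\label{lem:top}
Let $T\in J^k$ be an increasing word whose letters are nonzero and have
distinct absolute values, and let $\mu$ be the weight of $u_T$. The words
$I\in J^k$ of weight $\mu$ are the rearrangements of $T$, and for them
\[
v_I=(-q)^{\ell(I)}v_T\ne0 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\mu$ has $k$ nonzero coordinates. By (W2),
the weight space $N_\mu$ is therefore spanned by the vectors $u_I+qu_{I'}$,
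where $I'$ arises from $I$ by exchanging two adjacent letters that are in
decreasing order. Here $\ell(I)=\ell(I')+1$, which gives the formula for
$v_I$. The linear form $u_I\mapsto(-q)^{\ell(I)}$ vanishes on $N_\mu$ and
not on $u_T$, so $v_T\ne0$.
\end{proof}

\begin{theorem}[Jing--Misra--Okado]\label{th:main}
For $1\le k\le n$ we have $V^k\simeq V(\omega_k)$ as $\Uqb$-modules, with
the two exceptions
\begin{align*}
V^n&\simeq V(\omega_n)\oplus V(\overline\omega_n)&&\text{for }\Aod,\\
V^k&\simeq V(\omega_k)\oplus V(\omega_{k-2})\oplus\cdots\oplus
V(\omega_{k\bmod2})&&\text{for }\Ao .
\end{align*}
\end{theorem}

\begin{proof}
Put $\mathsf N=\sum_i\V^{\ot(i-1)}\ot W^\cl\ot\V^{\ot(k-i-1)}$ and
$X=\V^{\ot k}/\mathsf N$. By Proposition \ref{prop:W},
\[
X=\Ext{k}\V\quad\text{for the twisted types},\qquad
X=\Ext{k}\V/(\Omega\wedge\Ext{k-2}\V)\quad\text{for }\Cn .
\]
In each case $X$ is irreducible over $\la$, by Lemma \ref{lem:lie}, (C1)
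and (C3). The $\la$-submodule $N^\cl$ contains $\mathsf N$ by the definition
of $N$. It is proper, since $\dim N^\cl=\dim N$ and
$v_1\wedge\cdots\wedge v_k\ne0$ by Lemma \ref{lem:top}. Hence
$N^\cl=\mathsf N$. By Lemma \ref{lem:limit}, $V^k$ has the same character
as $X$, and the theorem follows from (C2) and (C3).
\end{proof}

\subsection{Remarks and an example}\label{sec:remarks}

The last argument applies to any proper submodule containing $N$, so $V^k$
is irreducible over $\Uqp$.

Let $\g$ be twisted, and let $S$ be the span of the $u_I$ with $I$ strictly
increasing. Then $(S\cap N)^\cl\subset S^\cl\cap\mathsf N=0$, so
$S\cap N=0$. By dimension, the strictly increasing $q$-wedges form a basis
of $V^k$. Moreover $W$ is generated by any one of the vectors $v_j\ot v_j$
with $j\ne0$, because the limit of the submodule it generates contains
$S^2\V=W^\cl$.

\medskip
\noindent\textit{Example.} Take $\g=A^{(2)}_5$ and $k=3$. Under
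$\mathfrak{sp}_6$, the space $\Ext{3}\V$ has components of dimensions $14$
and $6$. The first is the kernel of the contraction $\Ext{3}\V\to\V$ and is
generated by $v_1\wedge v_2\wedge v_3$. The vector
\[
\mathsf e_0(v_1\wedge v_2\wedge v_3)
=v_{-2}\wedge v_2\wedge v_3+v_1\wedge v_{-1}\wedge v_3
\]
contracts to $-2v_3$. Thus $\mathsf e_0$ links the two components. It is
the affine generator that forces $V(\omega_1)$ to appear in $V^3$ along
with $V(\omega_3)$.

\section{Crystal structures}\label{sec:crystal}

We now deduce the crystal base theorem of \cite{JMO}. As there, we first
take $\g=\Ae$, $\Aod$ or $\Cn$. The type $\Ao$ is obtained at the end by
relabeling.

\subsection{Crystal bases and columns}

Let $A\subset K$ be the ring of functions regular at $s=0$. For a weight
vector $w$ with $e_iw=0$, the Kashiwara operators $\ft{i}$ and $\et{i}$ move
one step forward and backward along the string of nonzero divided powers
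$w,f_iw,f_i^{(2)}w,\dots$. A crystal base $(L,B)$ consists of an $A$-lattice
$L$ graded by weight and a basis $B$ of $L/sL$ made of weight vectors. One
requires that $\et{i},\ft{i}$ preserve $L$ and $B\cup\{0\}$, and that
$\ft{i}b=b'$ if and only if $b=\et{i}b'$ for $b,b'\in B$.

We use the following results of \cite{K1}, for $\Uqb$ only. If $w$ is a
highest weight vector, the $A$-span $L(w)$ of the vectors
$\ft{a_1}\cdots\ft{a_l}w$ $(1\le a_\nu\le n)$ and the set $B(w)$ of their
nonzero classes form a crystal base of $\Uqb w$. Every crystal base is a
direct sum of such pairs. A tensor product of crystal bases is a crystal
base. In particular $\mathcal L=\bigoplus_IAu_I$ and the classes of the
$u_I$, which we identify with the words $I\in J^k$, form a crystal base of
$V^{\ot k}$.

Let $\mathcal T$ consist of the word $(1,\dots,k)$, together with
$(1,\dots,n-1,-n)$ when $\gb=D_n$ and $k=n$. By Kashiwara and Nakashima
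\cite{KN} (see also \cite[Prop.~3.1.4]{L1} for $B_n,D_n$), these are highest
weight vertices of $J^k$, and the union of their components is the set of
\emph{admissible} words, those satisfying the following conditions.
\begin{enumerate}
\item[(A1)] For $1\le a<k$, either $i_a\prec i_{a+1}$, or $(i_a,i_{a+1})$
is $(0,0)$ in type $B_n$ or $(-n,n)$ in type $D_n$.
\item[(A2)] If $a<b$, $i_a=m>0$ and $i_b=-m$, then $k+1-(b-a)\le m$.
\end{enumerate}

For $T\in\mathcal T$, Lemma \ref{lem:top} shows that $v_T$ spans its weight
space in $V^k$. By Theorem \ref{th:main}, the $v_T$ are thus highest weight
vectors of the summands of $V^k$. Put
\[
L^k=\bigoplus_{T\in\mathcal T}L(v_T),\qquad
B^k=\bigsqcup_{T\in\mathcal T}B(v_T).
\]
The elements $b_I$ of $B^k$ are labeled by the admissible words: if
$I=\ft{a_1}\cdots\ft{a_l}T$, then $b_I$ is the class of
$\ft{a_1}\cdots\ft{a_l}v_T$.

\subsection{The $q$-wedges at $q=0$}

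The next statement replaces the calculations with explicit strings of
Kashiwara operators in \cite{JMO}. Compare the wedge bases of
\cite{KMPY,L2}, which concern different quotients of tensor space.

\begin{proposition}\label{prop:zero}
Every $v_I$ lies in $L^k$. Its class modulo $sL^k$ is $b_I$ if $I$ is
admissible, and $0$ otherwise.
\end{proposition}

\begin{proof}
Let $p:V^{\ot k}\to V^k$ be the projection. Write
$(\mathcal L,J^k)$ as a direct sum of pairs $(L(w),B(w))$. Take one of the
highest weight vectors $w=\sum_Ic_Iu_I$ $(c_I\in A)$, and let the word $H$
be its class. If $w$ has the weight of some $T\in\mathcal T$, Lemma
\ref{lem:top} gives
\[
p(w)=\sum_Ic_I(-q)^{\ell(I)}v_T\equiv c_T(0)\,v_T=\delta_{H,T}\,v_T
\pmod{sL^k}.
\]
Otherwise $p(w)=0$ by Theorem \ref{th:main}. So $p(w)\in L^k$, with class
$b_H$ if $H\in\mathcal T$ and $0$ if not. Since $p$ commutes with
$\ft{1},\dots,\ft{n}$, it maps $\mathcal L$ into $L^k$. The induced map
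$\mathcal L/s\mathcal L\to L^k/sL^k$ sends $I=\ft{a_1}\cdots\ft{a_l}H$ to
$b_I$ if $H\in\mathcal T$, and to $0$ otherwise.
\end{proof}

\begin{theorem}[Jing--Misra--Okado]\label{th:crystal}
The pair $(L^k,B^k)$ is a crystal base of the $\Uqp$-module $V^k$, and
\[
\et{0}b_{i_1,\dots,i_k}=
\begin{cases}b_{i_2,\dots,i_k,-1}&\text{if }i_1=1,\\0&\text{otherwise},\end{cases}
\qquad
\ft{0}b_{i_1,\dots,i_k}=
\begin{cases}b_{1,i_1,\dots,i_{k-1}}&\text{if }i_k=-1,\\0&\text{otherwise}.\end{cases}
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:zero} and Nakayama's lemma, the $v_I$ with $I$
admissible form an $A$-basis of $L^k$. If $I$ has no letter $\pm1$, then
$e_0v_I=f_0v_I=0$. By (A2) no admissible word contains both $1$ and $-1$.
So by (A1) the other admissible words have the form $(1,P)$ or $(P,-1)$,
where $P$ has no letter $\pm1$. One of these two is admissible exactly when
the other is, since (A2) involves the positions only through $b-a$. By
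(W2) and $z_1=z_k^{-1}=(-q)^{1-k}$,
\begin{align*}
e_0v_{(1,P)}&=z_1v_{(-1,P)}=v_{(P,-1)},& f_0v_{(1,P)}&=0,\\
f_0v_{(P,-1)}&=z_k^{-1}v_{(P,1)}=v_{(1,P)},& e_0v_{(P,-1)}&=0 .
\end{align*}
Our basis of $L^k$ is thus a union of $0$-strings with one or two elements.
Hence $\et{0}=e_0$ and $\ft{0}=f_0$ on $V^k$, and all assertions follow.
\end{proof}

Finally, consider the map
\[
v_j\mapsto z\,v_{-(n+1-j)},\qquad v_{-j}\mapsto v_{n+1-j}\qquad(1\le j\le n)
\]
from $V_z$ of type $\Aod$ to $V_z$ of type $\Ao$. It carries the action of
$e_i,f_i,t_i$ to that of $e_{n-i},f_{n-i},t_{n-i}$. On $V_z\ot V_{q^2z}$
these maps send $v_{-n}\ot v_{-n}$ to $v_1\ot v_1$, so by Section
\ref{sec:remarks} they match the two spaces $W$. The two modules $V^k$
therefore agree after the relabeling $i\mapsto n-i$, as noted in
\cite{JMO}, and $V^k$ has a crystal base for $\Ao$ as well.

\begin{thebibliography}{KMPY}

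\bibitem[BZ]{BZ} A.~Berenstein and S.~Zwicknagl, Braided symmetric and
exterior algebras, Trans. Amer. Math. Soc. \textbf{360} (2008), 3429--3472.

\bibitem[BER]{BER} E.~Bodish, B.~Elias and D.~E.~V.~Rose, Type $B$ webs,
arXiv:2607.13252.

\bibitem[BT]{BT} E.~Bodish and D.~Tubbenhauer, On a symplectic quantum Howe
duality, arXiv:2303.04264.

\bibitem[BW]{BW} E.~Bodish and H.~Wu, Webs for the quantum orthogonal
group, arXiv:2309.03623.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, Weyl modules for classical and
quantum affine algebras, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[DGZ]{DGZ} G.~W.~Delius, M.~D.~Gould and Y.-Z.~Zhang, Twisted
quantum affine algebras and solutions to the Yang--Baxter equation,
arXiv:q-alg/9508012.

\bibitem[FH]{FH} W.~Fulton and J.~Harris, \emph{Representation Theory: A
First Course}, Graduate Texts in Math. 129, Springer, 1991.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Lectures on Quantum Groups}, Graduate
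Studies in Math. 6, Amer. Math. Soc., 1996.

\bibitem[Ji]{Ji} M.~Jimbo, Quantum $R$ matrix for the generalized Toda
system, Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem[JMO]{JMO} N.~Jing, K.~C.~Misra and M.~Okado, $q$-Wedge modules for
quantized enveloping algebras of classical type, J. Algebra \textbf{230}
(2000), 518--539; arXiv:math/9811013.

\bibitem[K1]{K1} M.~Kashiwara, On crystal bases of the $q$-analogue of
universal enveloping algebras, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[K2]{K2} M.~Kashiwara, On level-zero representations of quantized
affine algebras, Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem[KMPY]{KMPY} M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen and
C.~M.~Yung, Perfect crystals and $q$-deformed Fock spaces, Selecta Math.
(N.S.) \textbf{2} (1996), 415--499.

\bibitem[KN]{KN} M.~Kashiwara and T.~Nakashima, Crystal graphs for
representations of the $q$-analogue of classical Lie algebras, J. Algebra
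\textbf{165} (1994), 295--345.

\bibitem[Kw]{Kw} J.-H.~Kwon, $q$-Deformed Clifford algebra and level zero
fundamental representations of quantum affine algebras, arXiv:1304.3976.

\bibitem[L1]{L1} C.~Lecouvey, Schensted-type correspondences and plactic
monoids for types $B_n$ and $D_n$, arXiv:math/0211444.

\bibitem[L2]{L2} C.~Lecouvey, An algorithm for computing the global basis
of a finite dimensional irreducible $U_q(so_{2n+1})$ or
$U_q(so_{2n})$-module, arXiv:math/0211442.

\bibitem[T]{T} D.~Tubbenhauer, \emph{Webs and Tilting Modules}, lecture
notes, arXiv:2612.45683.

\bibitem[Z]{Z} S.~Zwicknagl, $R$-matrix Poisson algebras and their
deformations, Adv. Math. \textbf{220} (2009), 1--58.

\end{thebibliography}

\end{document}
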